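# Global optical bistability of a self-interacting atom near graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven two-level atom that feels its own field reflected by graphene is predicted to be bistable, with a gate voltage selecting the branch. Steady states and their linear stability cannot show that these branches are the only outcomes. We prove that, for $T_1\le T_2\le 2T_1$, every solution of the underlying Bloch equations converges to a steady state, at any drive, detuning and passive feedback. The proof uses the entropy production of an auxiliary quantum ensemble. The restriction on dephasing cannot be dropped: for every ratio $T_2/T_1<1/2$, a stable limit cycle can coexist with both stable branches.

---

A two-level emitter near a polarizable body is driven partly by the field of its own dipole. The resulting nonlinear Bloch equations predict Fano resonances and hysteresis in quantum dot–nanoparticle hybrids [1–3], and equations of the same form describe Rydberg vapors [4]. Eriksen, Olsen, Wolff and Cox [5] showed that a graphene sheet makes this feedback electrically tunable, so that the Fermi energy $E_{\rm F}$ can switch the atom between two branches. Their evidence consists of a cubic steady-state equation, numerical linear stability analysis, and time traces at selected parameters.

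The condition for three steady states is known in closed form [6], and switching times have been studied [5,7]. For real feedback, Vlasov *et al.* [8] excluded Hopf bifurcations and concluded that two-level atoms have no dynamical instabilities. These results are local, whereas a three-dimensional flow can have attractors far from its steady states. Oscillations and chaos do occur with a third level [8,9], and dephasing can sustain oscillations in other spin models [10]. Zhang *et al.* [11] studied the same three equations for atomic arrays without pure dephasing. They report limit cycles and chaos at some parameters, but only monostability or bistability at those accessible to infinite arrays. We know of no proof that excludes further attractors throughout the bistable regime.

In this letter, we give such a proof. It covers arbitrary complex feedback from a passive sheet and a finite range of pure dephasing. We also show that the conclusion fails at stronger dephasing, although the local picture does not change.

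We start from the equations of Ref. [5] for the coherence $s=\tilde\rho_{21}$ and population difference $Z=\rho_{22}-\rho_{11}$,

$$\dot s=(i\Delta-\gamma)s-i(\Omega+Gs)Z,\tag{1a}$$

$$\dot Z=-\Gamma(1+Z)-4\,{\rm Im}\{(\Omega+Gs)s^*\}.\tag{1b}$$

Here $\Omega\neq0$ is the Rabi frequency, $\Delta$ the detuning including the Lamb shift, $\Gamma=1/T_1>0$ the Purcell-enhanced decay rate, $\gamma=1/T_2\ge\Gamma/2$ the dephasing rate, and $G=G'+iG''$ the self-interaction. Physical states fill the Bloch ball $P\equiv Z^2+4|s|^2\le1$. For a single emitter, Eqs. (1) are a semiclassical approximation. Our results concern these equations, whose accuracy for one emitter we do not examine.

With $a=\gamma-G''Z$ and $b=\Delta-G'Z$, the steady states satisfy

$$\frac{4\gamma}{\Gamma}|\Omega|^2=I(Z)\equiv-\frac{1+Z}{Z}(a^2+b^2),\qquad s=\frac{\Omega Z}{b+ia}.\tag{2}$$

**Theorem 1.** *Suppose that*

$$\Gamma/2\le\gamma\le\Gamma,\qquad G''\ge\gamma-\Gamma,\tag{3}$$

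*with the last inequality strict if $\gamma=\Gamma/2$. Then every solution of Eqs. (1) in the Bloch ball converges to a steady state. If Eq. (2) has three distinct roots, the outer two are asymptotically stable. Together they attract every initial state outside the two-dimensional stable manifold of the middle one.*

For graphene in the quasistatic limit, $G$ is a positively weighted integral of evanescent reflection coefficients [5]. Their imaginary parts are nonnegative whenever the conductivity has a nonnegative real part, so $G''\ge0$. The theorem therefore holds at every Fermi energy, separation, detuning and intensity, provided that the pure dephasing rate does not exceed $\Gamma/2$. Inside the bistable window there are exactly two attractors. At a gate voltage outside the window, the atom approaches the single remaining branch whatever its history, so the edges of a switching pulse need not be adiabatic.

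We outline the proof here and give it in full in the Supplementary Information (SI). We first represent pure dephasing by a cascade through an auxiliary level $|0\rangle$, with jump operators and rates

$$\begin{aligned}L_1&=|1\rangle\langle2|,&R_1&=2(\Gamma-\gamma),\\ L_2&=|0\rangle\langle2|,&R_2&=2(2\gamma-\Gamma),\\ L_3&=|1\rangle\langle0|,&R_3&=\Gamma.\end{aligned}\tag{4}$$

These rates are nonnegative exactly when $\Gamma/2\le\gamma\le\Gamma$. Equations (1) are then the large-$N$ limit of $N$ such atoms evolving under

$$\mathcal L\rho=-i[H,\rho]+\sum_{j,k}R_k\mathcal D[L_k^{(j)}]\rho+\frac{2G''}{N}\mathcal D[S]\rho,\tag{5}$$

$$H=-\Delta N_2-\Omega S^\dagger-\Omega^*S-\frac{G'}{N}S^\dagger S .$$

Here $S=\sum_jL_1^{(j)}$, $N_m$ counts the atoms in level $m$, and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

This ensemble has the exact, unnormalized stationary state

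$$\sigma=Kw^{N_0}K^\dagger,\qquad K=\Big(1+\frac{GS}{N\Omega}\Big)^{-1-N(\Delta+i\gamma)/G},\qquad w=\frac{R_2}{R_3}.\tag{6}$$

For $\gamma=\Gamma/2$ the auxiliary level is omitted. Equation (6) is then the exchange-coupled version of the solution found by Roberts and Clerk [12] through hidden time-reversal symmetry, which has since been used to estimate switching rates [13]. The cascade is related to the correspondence between fermion loss and spin dephasing in Ref. [14].

Because $K$ commutes with every jump operator, each atom obeys

$$L_k\sigma L_k^\dagger\le c_k\sigma,\qquad(c_1,c_2,c_3)=(1,w^{-1},w).\tag{7}$$

The central step is to show that a state whose single-atom density matrix violates Eq. (7) produces entropy, in Spohn's sense [15], at a rate proportional to $N$. The total available is also proportional to $N$. The violation is therefore square integrable in time along every solution of Eqs. (1). For $\gamma=\Gamma/2$ and $G''\ge0$, for example, we obtain the explicit bound

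$$\Gamma\int_0^\infty\big[\sqrt{\rho_{22}}-\sqrt{\rho_{11}}\,\big]_+^2\,dt\le\ln2+4\ln\Big(1+\frac{|\Delta+i\gamma|+|G|}{|\Omega|}\Big),\tag{8}$$

where $[x]_+=\max(x,0)$.

In general, Eq. (7) confines the late-time motion to the solid ellipsoid

$$\Gamma Z(1+Z)+4\gamma|s|^2\le0,\tag{9}$$

whose surface carries the steady states [16]. Equations (1) also give

$$\dot P=-2\big[\Gamma Z(1+Z)+4\gamma|s|^2\big].\tag{10}$$

The purity cannot decrease inside the ellipsoid, and this rules out any recurrent motion.

Neither the restriction on $G''$ nor that on $\gamma$ can be removed.

**Theorem 2.** *(i) If $G''<-\gamma$, Eqs. (1) have a stable limit cycle for suitable $\Delta$ and small $\Omega$. (ii) For every ratio $\gamma/\Gamma>2$, there are real $G$, $\Delta$ and $\Omega$ for which a stable limit cycle coexists with two stable steady states. This persists for small $G''>0$.*

Part (i) is an ordinary gain threshold. It shows that, without pure dephasing, the condition $G''>-\Gamma/2$ is sharp apart from its endpoint. Part (ii) involves no gain and no Hopf bifurcation, so linear stability analysis cannot detect it. Its construction requires $|G|\gg\gamma$, and we do not claim that present graphene devices reach this regime.

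In summary, the gate-controlled bistability of Ref. [5] is the complete long-time dynamics of the model whenever $T_1\le T_2\le2T_1$. For $T_2<T_1/2$ a third, oscillating attractor can exist. The interval $T_1/2\le T_2<T_1$ remains open.

---

# Supplementary Information

We construct the auxiliary ensemble and its stationary state, bound its entropy production, and take the mean-field limit. We then prove convergence and classify the steady states, which establishes Theorem 1. The last section proves Theorem 2. Sections I–V assume the hypotheses of Theorem 1. When $\gamma=\Gamma/2$, level $|0\rangle$, channels 2 and 3, and all factors involving $w$ are omitted.

## I. Three-level representation

Consider the nonlinear single-atom equation

$$\dot\varrho=-i[h,\varrho]+\sum_kR_k\mathcal D[L_k]\varrho,\qquad h=-\Delta|2\rangle\langle2|-\big(E|2\rangle\langle1|+{\rm h.c.}\big),\tag{S1}$$

with $E=\Omega+G\varrho_{21}$. We use states with no coherence between $|0\rangle$ and the other levels, a property preserved in time. Write $n_m=\varrho_{mm}$, $s=\varrho_{21}$ and $Z=n_2-n_1$.

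The jumps damp $s$ at the rate $(R_1+R_2)/2=\gamma$. Their contribution to $\dot Z$ is

$$-(2R_1+R_2)n_2-R_3n_0=-\Gamma(2n_2+n_0)=-\Gamma(1+Z).$$

Hence $(s,Z)$ obeys Eqs. (1) exactly. Every point of the Bloch ball is represented by a state with $n_0=0$.

For $G''\ge0$, Eq. (5) is in Lindblad form. For $G''<0$, we use

$$R_1\sum_j\mathcal D[L_1^{(j)}]+\frac{2G''}{N}\mathcal D[S]=(R_1+2G'')\sum_j\mathcal D[L_1^{(j)}]+\frac{|G''|}{N}\sum_{j,l}\mathcal D[L_1^{(j)}-L_1^{(l)}].$$

In both cases $\mathcal L$ is a Lindblad generator that contains the local jumps $L_k^{(j)}$ with rates

$$R_1'=R_1+2\min(G'',0)\ge0,\qquad R_2'=R_2,\qquad R_3'=R_3.$$

If $\gamma>\Gamma/2$, then $R_2',R_3'>0$. If $\gamma=\Gamma/2$, then $R_1'>0$.

## II. Stationary state of the ensemble

Set $\alpha=\Delta+i\gamma$, $g=G/N$ and $\hat Z=N_2-N_1$. The no-jump Hamiltonian of Eq. (5) is

$$H_{\rm eff}=-\alpha N_2-\Omega S^\dagger-\Omega^*S-gS^\dagger S-\tfrac i2R_3N_0 .$$

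Let $F$ be the power series defined by

$$(\Omega+gx)F'(x)=-(\alpha+g)F(x),\qquad F(0)=1.\tag{S2}$$

Since $S^{N+1}=0$, the operator $K=F(S)$ is an invertible polynomial in $S$. This defines Eq. (6), including at $G=0$.

The relations $[S^\dagger,S]=\hat Z$, $[\hat Z,S]=-2S$ and $[N_2,S]=-S$ give

$$[N_2,F]=-SF',\qquad[S^\dagger,F]=F'\hat Z-SF''.$$

Therefore

$$[H_{\rm eff},F]=-(\Omega+gS)F'\hat Z+S\big[(\alpha+2g)F'+(\Omega+gS)F''\big].$$

The last bracket vanishes by the derivative of Eq. (S2), and the first term equals $(\alpha+g)F\hat Z$. Thus

$$K^{-1}H_{\rm eff}K=-\alpha N_1-\Omega S^\dagger-\Omega^*S-gSS^\dagger-\tfrac i2R_3N_0.\tag{S3}$$

Let $W=w^{N_0}$, which commutes with Eq. (S3). The no-jump contribution to $K^{-1}(\mathcal L\sigma)(K^\dagger)^{-1}$ is

$$-\big[2\gamma N_1+R_3N_0+(2G''/N)SS^\dagger\big]W.$$

Each $L_k^{(j)}$ commutes with $S$, and hence with $K$. On any one atom,

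$$L_1WL_1^\dagger=|1\rangle\langle1|W,\quad L_2WL_2^\dagger=w^{-1}|0\rangle\langle0|W,\quad L_3WL_3^\dagger=w|1\rangle\langle1|W.\tag{S4}$$

The jump contribution is consequently

$$\big[(R_1+wR_3)N_1+(R_2/w)N_0+(2G''/N)SS^\dagger\big]W.$$

The two contributions cancel, so $\mathcal L\sigma=0$. Equation (S4) also gives $L_kWL_k^\dagger\le c_kW$, and conjugation by $K$ yields Eq. (7).

We next bound $\sigma$. The Taylor coefficients of $F$ and $1/F$ satisfy, respectively,

$$\Omega(m+1)f_{m+1}=-[\alpha+(m+1)g]f_m,\qquad\Omega(m+1)\tilde f_{m+1}=[\alpha+(1-m)g]\tilde f_m.$$

For $m\le N$, both are at most $M^m/m!$ in modulus, where $M=(|\alpha|+|G|)/|\Omega|$. Since $\|S^m\|\le m!\binom Nm$, we have $\|K^{\pm1}\|\le(1+M)^N$.

The von Neumann entropy lies between $0$ and $N\ln3$. The relative entropy $D(\rho\|\sigma)={\rm Tr}\,\rho(\ln\rho-\ln\sigma)$ therefore ranges over an interval of length at most $N\Lambda$, where

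$$\Lambda=\ln3+|\ln w|+4\ln(1+M).\tag{S5}$$

For $\gamma=\Gamma/2$ we may take $\Lambda=\ln2+4\ln(1+M)$.

## III. Lower bound on entropy production

**Lemma.** *Let $\mathcal L$ be a finite-dimensional Lindblad generator with jumps $L$ and rates $R_L\ge0$. Let $\sigma>0$ be stationary and $\rho(0)>0$. Then*

$$D(\rho(0)\|\sigma)-D(\rho(T)\|\sigma)\ge\int_0^Tdt\sum_LR_L\,\epsilon_L(\rho(t))^2.\tag{S6}$$

*The sum runs over any set of jumps satisfying $L\sigma L^\dagger\le c_L\sigma$, and*

$$\epsilon_L(\rho)=\max_\Pi\Big\{\sqrt{{\rm Tr}\,\Pi L\rho L^\dagger}-\sqrt{c_L{\rm Tr}\,\Pi\rho}\Big\},$$

*with the maximum taken over orthogonal projectors, including zero.*

*Proof.* The state $\rho(t)$ stays positive definite because it dominates its no-jump part. Following Kosaki's variational representation [17], define for $u>0$

$$q(u)=\max_X\big[2\,{\rm Re\,Tr}\,\rho X-u\,{\rm Tr}\,\rho X^\dagger X-{\rm Tr}\,\sigma XX^\dagger\big].$$

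The maximizer solves $\sigma X+uX\rho=\rho$. Let $\sigma_i$ and $r_m$ be the eigenvalues of $\sigma$ and $\rho$, and let $U_{im}$ be the overlaps of their eigenvectors. Then

$$X_{im}=\frac{U_{im}r_m}{\sigma_i+ur_m},\qquad q(u)=\sum_{i,m}\frac{|U_{im}|^2r_m^2}{\sigma_i+ur_m}.$$

Integration gives

$$D(\rho\|\sigma)=\int_0^\infty\Big[q(u)-\frac1{1+u}\Big]du.\tag{S7}$$

We also need the identity

$$\int_0^\infty X^\dagger\sigma X\,du=\rho.\tag{S8}$$

To verify it, substitute $u=\sigma_iv$ in the $i$th term of the $(m,n)$ element, which becomes

$$\sum_iU_{im}^*U_{in}\int_0^\infty\frac{r_mr_n\,dv}{(1+vr_m)(1+vr_n)}=\delta_{mn}r_m.$$

The Heisenberg generator $\mathcal L^*$ satisfies

$$\mathcal L^*(X^\dagger X)=(\mathcal L^*X)^\dagger X+X^\dagger\mathcal L^*X+\sum_LR_L[L,X]^\dagger[L,X].\tag{S9}$$

Differentiate $q$ in time, holding the maximizer fixed, and subtract the vanishing term ${\rm Tr}(\mathcal L\sigma)XX^\dagger$. Apply Eq. (S9) to $X^\dagger X$ and to $XX^\dagger$. The terms linear in $\mathcal L^*X$ form the first variation of the maximized functional, so they vanish. What remains is

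$$-\dot q=\sum_LR_L\Big(u\big\|[L,X]\rho^{1/2}\big\|_2^2+\big\|\sigma^{1/2}[X,L^\dagger]\big\|_2^2\Big),\tag{S10}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Introduce the norm $\|Y\|_\star^2=\int_0^\infty\|Y(u)\|_2^2\,du$. Equation (S8) and the assumption $L\sigma L^\dagger\le c_L\sigma$ give

$$\|\sigma^{1/2}XL^\dagger\Pi\|_\star^2={\rm Tr}\,\Pi L\rho L^\dagger,\qquad\|\sigma^{1/2}L^\dagger X\Pi\|_\star^2\le c_L{\rm Tr}\,\Pi\rho.$$

Multiplication by $\Pi$ cannot increase the norm, so the triangle inequality yields $\|\sigma^{1/2}[X,L^\dagger]\|_\star\ge\epsilon_L(\rho)$. Integrating the nonnegative expression (S10) over $u$ and $t$, and using Eq. (S7), proves Eq. (S6). ∎

## IV. Mean-field limit

Start the ensemble in $\varrho(0)^{\otimes N}$ with $\varrho(0)>0$, and let $\varrho_N(t)$ be its single-atom density matrix. We show that $\varrho_N(t)\to\varrho(t)$, the solution of Eq. (S1), by a standard variance argument [18].

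Choose a Hermitian single-atom basis $o_p$. Put $m_p=N^{-1}\sum_jo_p^{(j)}$ and $\mu_p={\rm Tr}\,o_p\varrho$. Equation (S1) has the form $\dot\mu_p=Q_p(\mu)$ with real quadratic polynomials $Q_p$. The terms of $\mathcal L^*m_p$ that contain $G$ are

$$-\frac iN\big(G^*S^\dagger[S,m_p]+G[S^\dagger,m_p]S\big).$$

They reproduce the feedback in Eq. (S1) with $s$ replaced by $S/N$. Because $[m_p,m_{p'}]=O(1/N)$, we have in operator norm

$$\mathcal L^*m_p=Q_p(m)+O(1/N),\qquad\mathcal L^*(m_p^2)=\{m_p,\mathcal L^*m_p\}+O(1/N),$$

where the second estimate follows from Eq. (S9).

Let $V=\sum_p\langle(m_p-\mu_p)^2\rangle$. Up to $O(1/N)$, the difference $Q_p(m)-Q_p(\mu)$ is a sum of bounded operators multiplying the $m_{p'}-\mu_{p'}$. The Cauchy–Schwarz inequality gives $\dot V\le C(V+1/N)$, with $C$ independent of $N$. Since $V(0)=O(1/N)$, Gronwall's inequality proves convergence on bounded time intervals.

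Now apply the lemma to the local jumps, restricting $\Pi$ to the atom that jumps. By permutation symmetry all $N$ atoms contribute equally. With $\epsilon_k$ denoting the single-atom function for $L_k$ and $c_k$, Eq. (S5) gives

$$\int_0^Tdt\sum_kR_k'\,\epsilon_k(\varrho_N(t))^2\le\Lambda.$$

The functions $\epsilon_k$ are continuous and bounded. We let $N\to\infty$, extend to singular $\varrho(0)$ by continuity, and then let $T\to\infty$. Every solution of Eq. (S1) thus satisfies

$$\int_0^\infty dt\sum_kR_k'\,\epsilon_k(\varrho(t))^2\le\Lambda.\tag{S11}$$

For $\gamma=\Gamma/2$ and $G''\ge0$, the choice $\Pi=|1\rangle\langle1|$ gives Eq. (8).

## V. Convergence to a steady state

There are at most three steady states. Indeed, $\Omega\ne0$ forces $s\ne0$ at a steady state, so Eq. (10) gives $-1<Z<0$. Conditions (3) imply $a>0$ on $-1\le Z\le0$, and Eq. (2) follows.

The functions $\epsilon_k(\varrho(t))$ are uniformly continuous in time. By Eq. (S11) they tend to zero whenever $R_k'>0$. For these channels, every limit point of $\varrho(t)$ satisfies $L_k\varrho L_k^\dagger\le c_k\varrho$.

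If $\gamma>\Gamma/2$, channels 2 and 3 give $wn_2\le n_0$ and $n_0|1\rangle\langle1|\le w\varrho$. Hence

$$n_2|1\rangle\langle1|\le\varrho,\qquad n_0\ge wn_2.\tag{S12}$$

If $\gamma=\Gamma/2$, channel 1 gives the same result with $n_0=w=0$.

The first inequality in Eq. (S12) implies $Z\le0$ and $|s|^2\le-Zn_2$. The second implies $1+Z=2n_2+n_0\ge(4\gamma/\Gamma)n_2$. Together they prove Eq. (9) on the limit set $\mathcal A$ of $(s(t),Z(t))$. This set is compact, connected and invariant. By Eq. (10), $P$ is nondecreasing along its orbits.

Suppose that $P$ is constant for an interval of time on an orbit in $\mathcal A$. Then $\Gamma Z(1+Z)+\gamma(P-Z^2)=0$, so $Z$ is constant on that interval, and for all time by analyticity. Equation (1a) gives $s=s_*+s_1e^{(ib-a)t}$ with $a>0$. Boundedness as $t\to-\infty$ forces $s_1=0$. Thus $P$ increases strictly on every orbit in $\mathcal A$ that is not a steady state.

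It remains to show that $P$ is constant on $\mathcal A$, for which we use a standard limit-set argument [19]. Suppose it is not. Choose a level $P_*$ strictly between its extreme values and different from its values at the steady states.

Evolution for one time unit maps the compact set $\mathcal A_*=\mathcal A\cap\{P\ge P_*\}$ into $\{P>P_*\}$. The same holds for a neighborhood of $\mathcal A_*$. At late times, the trajectory lies in that neighborhood whenever $P(t)\ge P_*$. Since $P(t)>P_*$ at arbitrarily late times, there is a $t_0$ with $P(t_0+n)\ge P_*$ for all integers $n\ge0$.

Every point of $\mathcal A$ is reached from a limit point of this sequence by evolving forward for at most one time unit. Hence $P\ge P_*$ throughout $\mathcal A$, a contradiction.

The set $\mathcal A$ therefore consists of steady states. Being finite and connected, it is a single point.

## VI. Stability of the branches

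Here we assume only $\gamma\ge\Gamma/2$ and $G''\ge-\Gamma/2$. At a steady state, define $\Sigma=-(1+Z)/Z>0$ and

$$Y=|Z|\,I'(Z)=a^2+b^2+\Sigma\,(2a\gamma+2b\Delta-a^2-b^2).$$

The perturbations $y=\delta s/s$ and $\zeta=\delta Z/Z$ obey

$$\dot y=(ib-a)y+(\gamma-i\Delta)\zeta,\qquad\dot\zeta=-\Gamma\zeta-\frac{\Gamma\Sigma}{\gamma}\big[(2\gamma-a)\,{\rm Re}\,y-b\,{\rm Im}\,y\big].$$

The characteristic polynomial $\lambda^3+d_2\lambda^2+d_1\lambda+d_0$ has coefficients

$$d_2=\Gamma+2a,\qquad d_1=a^2+b^2+2a\Gamma+\frac{\Gamma\Sigma}{\gamma}\big[(2\gamma-a)\gamma+b\Delta\big],\qquad d_0=\Gamma Y.$$

Let $\mu=a-\gamma+\Gamma/2$, so that $0<\mu\le a$. Eliminating $b\Delta$ in favor of $Y$ gives

$$d_2d_1-d_0=2a\big[(a+\Gamma)^2+b^2\big]+\frac\Gamma\gamma\Big\{\mu(Y-a^2-b^2)+\Sigma\Big(a+\frac\Gamma2\Big)\big[b^2+(a-2\gamma)^2\big]\Big\}.$$

Since $\Gamma\mu/\gamma\le2a$, this is positive whenever $Y\ge0$. The Routh–Hurwitz criterion therefore gives asymptotic stability for $I'(Z)>0$.

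For $I'(Z)<0$, one eigenvalue is real and positive. The other two have a positive product and a negative sum, so their real parts are negative. There is thus no Hopf bifurcation, which extends Ref. [8] to complex $G$.

The function $I$ runs from $0$ at $Z=-1$ to $+\infty$ as $Z\to0^-$. Three distinct roots of Eq. (2) therefore have slopes of signs $+,-,+$. The middle state is a hyperbolic saddle with a two-dimensional stable manifold. Together with Sec. V, this proves Theorem 1. ∎

## VII. Self-oscillation

For part (i) of Theorem 2, first set $\Omega=0$. There is a solution with

$$Z=\gamma/G'',\qquad|s|^2=-\Gamma Z(1+Z)/4\gamma>0,\qquad s\propto e^{ibt}.$$

The closed equations for $(|s|^2,Z)$ have a Jacobian with trace $-\Gamma$ and determinant $8G''^2|s|^2>0$. Choosing $\Delta$ so that $b\ne0$ gives a hyperbolic attracting cycle, which persists for small $\Omega$.

For part (ii) we use averaging, as has been done for the Lorenz equations at large Rayleigh number [20]. Take $G$ and $\Omega$ real, choose units with $4\Omega^2\Delta=1$, and write

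$$\theta=\gamma/\Gamma>2,\qquad\beta=\Delta+G,\qquad\chi=4\Omega^2.$$

Any $\chi>0$ and $\beta<0$ correspond to admissible parameters with $G\ne0$. In the variables

$$\xi=GZ-\Delta,\qquad v=4\Omega G\,{\rm Im}\,s,\qquad\kappa=4\Omega G\,{\rm Re}\,s-\xi^2/2+\chi,$$

Eqs. (1) become

$$\begin{aligned}\dot\xi&=v-\Gamma(\xi+\beta),\\ \dot v&=-\xi^3/2-\kappa\xi-1-\theta\Gamma v,\\ \dot\kappa&=\Gamma\big[\theta(\chi-\kappa)+(1-\theta/2)\xi^2+\beta\xi\big].\end{aligned}\tag{S13}$$

At $\Gamma=0$ this is a tilted Duffing oscillator with constant $\kappa$. For $0<x<1$ and $\kappa=-x^2/2-1/x$, it has a saddle at $\xi=x$ with exponent $\lambda=(1/x-x^2)^{1/2}$. We consider closed orbits just outside the figure-eight separatrix, with period $T=1/\nu$ and action $J=\oint v\,d\xi$. Define

$$\delta=\xi-x,\qquad f=(\xi^2-x^2)/2,\qquad\phi=(2-\theta)f+\beta\delta.$$

The action has derivative $T$ with respect to energy and $-\frac12\oint\xi^2dt$ with respect to $\kappa$. Averaging Eqs. (S13) then shows that the return map in $(\kappa,J)$ is the identity plus $\Gamma T(F_1,F_2)+O(\Gamma^2)$, where

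$$F_1=\Phi+\nu\oint\phi\,dt,\qquad\Phi=\theta(\chi-\kappa)+(1-\theta/2)x^2+\beta x,$$

$$F_2=-(1+\theta)J+\oint f\phi\,dt-\nu\oint f\,dt\oint\phi\,dt.$$

Near a hyperbolic saddle, these integrals and $T$ have the form $A+B\ln\eta$, where $\eta$ is the energy above the separatrix and $A,B$ are analytic [21]. Here $B$ vanishes at $\eta=0$ except in the case of $T$. Thus $\eta$ is exponentially small in $T$. The action and the integrals extend as $C^1$ functions of $(\lambda,\nu)$ to $\nu=0$, where their $\nu$-derivatives vanish.

On the separatrix, $\dot\delta^2=\lambda^2\delta^2-x\delta^3-\delta^4/4$. Let $M_n=\int\delta^ndt$ over both loops, and let $\psi=\arctan(x/\lambda)$. The substitution $\delta=-2x+2\sqrt{x^2+\lambda^2}\sin\varphi$ gives

$$M_1=-8\psi,\qquad M_2=16(\lambda+x\psi).$$

Integrating $\ddot\delta$ and $\delta\ddot\delta$ gives

$$M_3=2\lambda^2M_1-3xM_2,\qquad3M_4=8\lambda^2M_2-10xM_3,\qquad J=\lambda^2M_2-xM_3-M_4/4.$$

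For small $\lambda$ we have $x=1-\lambda^2/3+O(\lambda^4)$. Up to $O(\lambda^3)$, it follows that

$$J=\int f^2dt=4\pi,\quad\int f\delta\,dt=-4\pi\Big(1+\frac{\lambda^2}3\Big),\quad\int f\,dt=8\lambda,\quad\int\delta\,dt=-4\pi+8\lambda.$$

At $\nu=0$, therefore,

$$F_1=\Phi,\qquad F_2=4\pi\big[1-2\theta-\beta(1+\lambda^2/3)\big]+O(\lambda^3).$$

The equations $F_1=F_2=0$ are linear and nonsingular in $(\beta,\chi)$. As $\nu\to0$ and then $\lambda\to0$, their solution tends to

$$\beta=1-2\theta<0,\qquad\chi=1-2/\theta>0.\tag{S14}$$

The assumption $\theta>2$ is what makes $\chi$ positive. Fix a small $\lambda$, then a small $\nu>0$, and choose $(\beta,\chi)$ accordingly.

To determine stability, we differentiate at fixed $(\beta,\chi)$. Since $\partial_\lambda\Phi=O(\lambda)$, at $\nu=0$ we find

$$\det\frac{\partial(F_1,F_2)}{\partial(\lambda,\nu)}=-\Big(\int\phi\,dt\Big)\Big(\partial_\lambda F_2+\partial_\lambda\Phi\int f\,dt\Big)=-\frac{32\pi^2}{3}\beta^2\lambda+O(\lambda^2).$$

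This remains negative for small $\nu>0$. There $\partial_\lambda\kappa<0$ and $\partial_\nu J>0$, so the Jacobian of $(F_1,F_2)$ with respect to $(\kappa,J)$ has a positive determinant.

The implicit function theorem now gives a periodic orbit for all sufficiently small $\Gamma$. The flow (S13) has constant divergence $-(1+2\theta)\Gamma$, so Liouville's formula fixes the trace of that Jacobian at $-(1+2\theta)$. Both of its eigenvalues have negative real parts, and the orbit is hyperbolic and attracting.

The orbit lies in the Bloch ball. At its maximum of $P$, Eq. (10) gives $-1\le Z\le0$ and $P=Z^2+|Z|(1-|Z|)/\theta\le1$.

Finally, the steady states of Eqs. (S13) solve

$$\xi^2(\xi+\beta)/\theta+\chi\xi+1+\theta\Gamma^2(\xi+\beta)=0.$$

At $\Gamma=0$ and the values (S14), this cubic has the root $\xi=1$ with negative slope $3/\theta-3$. It therefore has three simple real roots, and so do nearby cubics. By Sec. VI, the outer two are stable. All three attractors are hyperbolic, so they persist for small $G''>0$. This proves Theorem 2. ∎
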